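\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cemb}{\hookrightarrow_c}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Isomorphism of subspaces of $c_0$ and $\ell_p$]{Isomorphism of subspaces of $c_0$ and $\ell_p$ is a complete analytic equivalence relation}
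\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that isomorphism between closed subspaces of $c_0$, and between closed subspaces of $\ell_p$ for each $1\le p<\infty$, $p\ne2$, is a complete analytic equivalence relation. Classifying the subspaces of any one of these spaces is therefore exactly as hard as classifying all separable Banach spaces. It follows that an infinite-dimensional subspace of $L_p$, $2<p<\infty$, either is isomorphic to $\ell_2$ or has subspace structure of the largest possible complexity.
\end{abstract}
\maketitle

\section*{Introduction}

Descriptive set theory makes it possible to measure how hard it is to recognize a Banach space, or to classify a family of Banach spaces, up to isomorphism. The standard framework is the Borel space of separable Banach spaces due to Bossard \cite{Bo}. It was refined to a topological one by Godefroy and Saint-Raymond \cite{GS} and by C\'uth, Dole\v zal, Doucha and Kurka \cite{CDDK1}. The classical sequence spaces have been the main test cases for the recognition problem. Among infinite-dimensional spaces, only $\ell_2$ has an $F_\sigma$ isomorphism class \cite{CDDK2}. The class of $\ell_p$, $1<p<\infty$, is Borel \cite{G}, and the class of $c_0$ is not \cite{Ku2}.

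The classification problem for all separable spaces was settled by Ferenczi, Louveau and Rosendal \cite{FLR}. They proved that isomorphism is a complete analytic equivalence relation, which means that every analytic equivalence relation is Borel reducible to it. Much less is known about the subspaces of one given space $X$. By the theorem of Gowers \cite{Go} and Komorowski and Tomczak-Jaegermann \cite{KT}, all infinite-dimensional subspaces of $X$ are isomorphic only when $X\simeq\ell_2$. Ferenczi and Rosendal \cite{FR} proposed to measure the distance of $X$ from this situation by the complexity of isomorphism between its subspaces. Ferenczi and Galego \cite{FG} reduced the largest $K_\sigma$ equivalence relation to isomorphism between subspaces of $c_0$ and of $\ell_p$, $1\le p<2$. Cuellar Carrera \cite{CC} reduced the relation $E_0$ to isomorphism between subspaces of any space which is not near Hilbert, in particular of $\ell_p$ with $p>2$. These lower bounds are $F_\sigma$ relations, and to the best of our knowledge they have not been improved for $c_0$ and $\ell_p$.

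There is a reason to expect low complexity here. Any two infinite-dimensional subspaces of $\ell_p$, or of $c_0$, embed into each other. The usual reductions, in which a branch of a tree produces a subspace of a prescribed kind, thus have nothing to detect. Nevertheless, the complexity is the largest possible.

\begin{thmx}\label{thm:A}
Let $X$ be $c_0$ or $\ell_p$, where $1\le p<\infty$ and $p\ne2$. Then isomorphism between closed subspaces of $X$ is a complete analytic equivalence relation.
\end{thmx}

This is a special case of the next result. We write $\X_{p,r}=(\bigoplus_{n\in\N}\ell_r^n)_p$, the sum being a $c_0$-sum if $p=\infty$, and we denote by $\B$ the Polish space of norms from \cite{CDDK1}.

\begin{thmx}\label{thm:B}
Let $X$ be a separable Banach space containing an isomorphic copy of $\X_{p,r}$, where $1\le p\le\infty$, $1\le r<\infty$ and $p\neq r$. For every analytic quasi-order $\preceq$ on $2^\N$ there is a Borel mapping $\Phi:2^\N\to SB(X)$ such that for all $x,y\in2^\N$
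\begin{enumerate}[(i)]
\item $x\preceq y$ if and only if $\Phi(x)$ is isomorphic to a complemented subspace of $\Phi(y)$;
\item $x\preceq y$ and $y\preceq x$ if and only if $\Phi(x)$ is isomorphic to $\Phi(y)$.
\end{enumerate}
Moreover, there is a continuous mapping $2^\N\to\B$ whose value at $x$ codes a space isometric to $\Phi(x)$.
\end{thmx}

We list some consequences. Recall that a space is \emph{near Hilbert} if it has type $2-\varepsilon$ and cotype $2+\varepsilon$ for every $\varepsilon\in(0,1)$.

\begin{thmx}\label{thm:C}
\begin{enumerate}[(i)]
\item If $X$ is an infinite-dimensional closed subspace of $L_p[0,1]$, $2<p<\infty$, then either $X\simeq\ell_2$, or isomorphism on $SB(X)$ is a complete analytic equivalence relation.
\item If $X$ is separable and not near Hilbert, then isomorphism on $SB(\ell_2(X))$ is a complete analytic equivalence relation.
\item For $1<p<\infty$, $p\ne2$, Lipschitz isomorphism on $SB(\ell_p)$ is a complete analytic equivalence relation.
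\item Every space $X$ as in Theorem~\ref{thm:B} has a subspace whose isomorphism class is a complete analytic set, both in $SB(X)$ and in $\B$.
\end{enumerate}
\end{thmx}

Let us describe the proof and the origin of its ingredients. Inside $\X_{p,r}$ we build an unconditional sum of countably many infinite-dimensional spaces. To its subsums we add a fixed space $Z$ which absorbs every $\ell_p$-sum of finite subsums. The information is carried by which infinite subsums are absorbed by $Z$.

In Section~\ref{sec:norms} we decide how the sum should be formed. We start from the normal form of analytic quasi-orders due to Louveau and Rosendal \cite{LR}, used in the manner of Rosendal's complete analytic ideal \cite{Ro}. We then construct lattice norms which split into $\ell_p$-sums along the members of a compact family of partitions and yet are far from the $\ell_p$-norm. This is inspired by Kurka's use of the Tsirelson-like spaces of Argyros and Deliyanni \cite{Ku1,Ku2}. The main new point is to produce such norms inside $\ell_p(\ell_r)$, by means of random sets, and to make them encode a whole quasi-order.

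In Section~\ref{sec:orth} we construct the summands. They are variants of Szankowski's subspaces without the approximation property \cite{Sz}, and they carry traces in the spirit of Enflo \cite{En}. We separate them by the counting argument of Johnson and Szankowski \cite{JS}. Tools of this kind were brought to complexity questions in \cite{CC}. Section~\ref{sec:red} combines the two constructions.

\subsection*{Notation}

All spaces are real. We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and we identify sets with their indicator functions. We write $X\simeq Y$ if $X$ and $Y$ are isomorphic, and $X\cemb Y$ if $X$ is isomorphic to a complemented subspace of $Y$. By $SB(X)$ we mean the set of closed subspaces of $X$ with the Effros--Borel structure. Isomorphism and Lipschitz isomorphism are analytic relations on it \cite{Bo,FLR}. The space $\B$ consists of all norms on $c_{00}$, with the topology of pointwise convergence on rational vectors, and a norm codes the corresponding completion. For descriptive set theory we refer to \cite{Ke}.

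For a set $H$, the space of finitely supported real functions on $H$ is $c_{00}(H)$, and $(e_z)_{z\in H}$ is its canonical basis. Functions are multiplied pointwise. The $\ell_p$-norm of a family of numbers is $\|\cdot\|_p$, and $1/\infty=0$. A \emph{$p$-sum} is an $\ell_p$-sum if $p<\infty$ and a $c_0$-sum if $p=\infty$. A seminorm $\nu$ on $c_{00}(H)$ is a \emph{lattice seminorm} if $|c|\le|c'|$ implies $\nu(c)\le\nu(c')$. Seminorms $\nu,\nu'$ are \emph{$K$-equivalent} if $K^{-1}\nu\le\nu'\le K\nu$.

From now on $p$ and $r$ are fixed as in Theorem~\ref{thm:B}. The space $\X_{\infty,r}$ contains $c_0$, which in turn contains an isomorphic copy of $\X_{\infty,1}$. So we may and do assume that
\[
r=1\quad\text{if }p=\infty .
\]
Note that a $p$-sum of countably many finite-dimensional $\ell_r$-spaces embeds isometrically into $\X_{p,r}$.

\section{Thin sets and lattice norms}\label{sec:norms}

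The aim of this section is Proposition~\ref{prop:norms}, which translates analytic quasi-orders into properties of a countable family of lattice norms.

\subsection{Thin and thick sets}

\begin{definition}
Put $\Omega=\bigcup_{n\in\N}\{0,1\}^n\times\N_0^n$. For $\beta\in\N^\N$ define a strict partial order on $\Omega$ by
\[
(u,s)<_\beta(u',s')\iff u=u'\text{ and }s'(k)\ge s(k)+\beta(k)\text{ for all }k\le|u|,
\]
where $|u|$ is the length of $u$. A set $N\subseteq\Omega$ is \emph{$\beta$-thin} if it contains no pair $a<_\beta a'$, and it is \emph{thin} if it is $\beta$-thin for some $\beta$. It is \emph{thick} if it contains arbitrarily long finite $<_\beta$-chains for every $\beta$.
\end{definition}

A $\beta$-thin set is $\beta'$-thin whenever $\beta'\ge\beta$ pointwise.

\begin{lemma}\label{lem:LR}
For every analytic quasi-order $\preceq$ on $2^\N$ there is a continuous mapping $2^\N\ni x\mapsto A_x\in2^\Omega$ such that $A_x\setminus A_y$ is thin if $x\preceq y$ and thick otherwise.
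\end{lemma}
\begin{proof}
By \cite[Theorem 2.4]{LR}, there is a tree $T$ on $2\times2\times\N_0$ with the following properties, for finite sequences of equal length.
\begin{itemize}
\item $x\preceq y$ iff there is $\beta\in\N_0^\N$ with $(x|n,y|n,\beta|n)\in T$ for all $n$.
\item If $(u,v,s)\in T$ and $s\le s'$ pointwise, then $(u,v,s')\in T$.
\item $(u,u,s)\in T$ for all $u$ and $s$.
\item If $(u,v,s),(v,w,s')\in T$, then $(u,w,s+s')\in T$.
\end{itemize}
Let $A_x$ consist of those $(u,s)\in\Omega$ for which $(u,x|n,s)\in T$, where $n=|u|$. Suppose that $\beta$ witnesses $x\preceq y$. We may assume that $\beta\in\N^\N$. If $a\in A_x$ and $a<_\beta a'$, then $a'\in A_y$. Hence $A_x\setminus A_y$ is $\beta$-thin.

Suppose that $x\not\preceq y$, and let $\beta\in\N^\N$ and $L\in\N$. There is $n\in\N$ with $(x|n,y|n,L\beta|n)\notin T$. The points $(x|n,j\beta|n)$, $1\le j\le L$, form a $<_\beta$-chain in $A_x\setminus A_y$.
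\end{proof}

We put $S=\Omega\times\N$, and $\wh N=N\times\N$ for $N\subseteq\Omega$. We call a set $H\subseteq S$ \emph{large} if there is a thick $N\subseteq \Omega$ such that $H\cap(\{a\}\times\N)$ is infinite for every $a\in N$.

\begin{proposition}\label{prop:norms}
There is a countable family $\NN$ of lattice norms on $c_{00}(S)$ with the following properties.
\begin{enumerate}[(i)]
\item\label{it:form} Each $\nu\in\NN$ satisfies $\nu(e_z)=1$ for all $z\in S$ and has the form
\[
\nu(c)=\big\|(\|w_jc\|_r)_{j\in\N}\big\|_p,
\]
where $w_j\in c_{00}(S)$ and each $z\in S$ lies in the supports of only finitely many $w_j$.
\item\label{it:thin} If $N$ is thin, then $\wh N$ is a union of pairwise disjoint finite sets $D_k$, $k\in\N$, such that each $\nu\in\NN$ is $9$-equivalent on $c_{00}(\wh N)$ to the norm $c\mapsto\|(\nu(\one_{D_k}c))_k\|_p$.
\item\label{it:thick} If $H$ is large, then there is no $K$ such that each $\nu\in\NN$ is $K$-equivalent to $\|\cdot\|_p$ on $c_{00}(H)$.
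\end{enumerate}
\end{proposition}

The proof occupies the rest of the section.

\subsection{A compact space of partitions}

Fix an enumeration of $S$ and let $S_n$ be the set of its first $n$ elements. Let $M=\{m_1<m_2<\dots\}$ be a finite or infinite subset of $\N$, and put $m_0=0$. We denote by $\mathcal D(M)$ the partition of $S$ into the sets $S_{m_k}\setminus S_{m_{k-1}}$ and, if $M$ is finite, the remaining set $S\setminus S_{m_{|M|}}$.

Let $\Gamma$ be the set of all $(N,M)\in2^\Omega\times2^\N$ for which there are no $(u,s),(u,s')\in N$ such that
\[
|u|\le|M|\quad\text{and}\quad s'(k)\ge s(k)+m_k\ \text{ for all }k\le|u|.
\]
The complement of $\Gamma$ is open, so $\Gamma$ is a compact metrizable space. If $M$ is infinite, then $(N,M)\in\Gamma$ means exactly that $N$ is $(m_k)_k$-thin.

For $\gamma=(N,M)\in\Gamma$ and a lattice seminorm $\nu$ on $c_{00}(S)$, let $\rho_\gamma(\nu)\in[1,\infty]$ be the least $K\geq 1$ such that $\nu$ is $K$-equivalent on $c_{00}(\wh N)$ to
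\[
c\mapsto\big\|(\nu(\one_Dc))_{D\in\mathcal D(M)}\big\|_p .
\]
Two rules follow directly from the definition.
\begin{enumerate}[(R1)]
\item If $\nu$ is a \emph{$p$-combination} of seminorms $\nu_i$, that is, $\nu(c)=\|(a_i\nu_i(c))_i\|_p$ for some constants $a_i\ge0$, then $\rho_\gamma(\nu)\le\sup_i\rho_\gamma(\nu_i)$.
\item If $\nu$ and $\nu'$ are $K$-equivalent on $c_{00}(\wh N)$, then $\rho_\gamma(\nu)\le K^2\rho_\gamma(\nu')$.
\end{enumerate}

\subsection{Tests}

\begin{definition}
A \emph{test} $t$ consists of the distribution of a random finite set $\zeta_t\subseteq S$ and of a lattice seminorm $\nu_t$ on $c_{00}(S)$. Its support $\supp t$ is the set of points which belong to $\zeta_t$ with positive probability. Tests are generated in finitely many steps by the following rules.
\begin{itemize}
\item Each $z\in S$ is a test, with $\zeta_z=\{z\}$ and $\nu_z(c)=|c(z)|$.
\item Let $t_1,\dots,t_l$ be tests and let $\lambda_1,\dots,\lambda_l$ be positive rationals with sum $1$. The \emph{mixture} $t=\sum_i\lambda_it_i$ is a test. The set $\zeta_t$ is obtained by choosing $i$ with probability $\lambda_i$ and then sampling $\zeta_{t_i}$, and $\nu_t(c)=\|(\lambda_i^{1/p}\nu_{t_i}(c))_i\|_p$.
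\item Let $t,t'$ be tests with disjoint supports. The \emph{join} $t*t'$ is a test. The set $\zeta=\zeta_{t*t'}$ is the union of independent copies of $\zeta_t$ and $\zeta_{t'}$, and
\[
\nu_{t*t'}(c)=\begin{cases}(\E\|\one_\zeta c\|_r^p)^{1/p}&\text{if }p<\infty,\\
\max\{\nu_t(c),\nu_{t'}(c),\E\|\one_\zeta c\|_1\}&\text{if }p=\infty.\end{cases}
\]
\end{itemize}
We write $\rho_\gamma(t)$ for $\rho_\gamma(\nu_t)$. A test has \emph{depth} $d$ if $|\zeta_t|=2^d$ with probability one.
\end{definition}

There are countably many tests. By induction, every test satisfies
\begin{align}
&\nu_t(c)^p=\E\|\one_{\zeta_t}c\|_r^p&&\text{if }p<\infty,\label{eq:finite}\\
&\nu_t(c)\ge\E\|\one_{\zeta_t}c\|_1\quad\text{and}\quad\nu_t(e_z)=1\text{ for }z\in\supp t&&\text{if }p=\infty.\label{eq:infinite}
\end{align}
In both cases $\nu_t(c)=\|(\|w_jc\|_r)_j\|_p$ for finitely many $w_j$ supported in the finite set $\supp t$, and $\nu_t(e_z)>0$ for $z\in\supp t$.

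The next lemma says that a join increases $\rho_\gamma$ at most by a fixed factor, and that this factor need not be paid on the parts which are sampled rarely.

\begin{lemma}\label{lem:join}
For every $\varepsilon>0$ the following holds for all sufficiently small $\eta>0$. Let $t,t'$ be tests with disjoint supports and let $\gamma=(N,M)\in\Gamma$.
\begin{enumerate}[(a)]
\item $\rho_\gamma(t*t')\le4\max\{\rho_\gamma(t),\rho_\gamma(t')\}$.
\item If $\E|\zeta_t\cap\wh N|\le\eta$ and $\E|\zeta_{t'}\cap\wh N|\le\eta$, then
\[\rho_\gamma(t*t')\le(1+\varepsilon)\max\{\rho_\gamma(t),\rho_\gamma(t')\}.\]
\item If $t=(1-\lambda)t_0+\lambda t_1$ and $t'=(1-\lambda')t'_0+\lambda't'_1$ with $0<\lambda,\lambda'\le\eta$, then
\[\rho_\gamma(t*t')\le(1+\varepsilon)\max\{\rho_\gamma(t_0*t_0'),\rho_\gamma(t_1),\rho_\gamma(t_1')\}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
By (R1) and (R2), it is enough to show that $\nu_{t*t'}$ is $K$-equivalent on $c_{00}(\wh N)$ to a $p$-combination of the seminorms of the tests on the right-hand side, with $K=2$ in (a) and $K=\sqrt{1+\varepsilon}$ in (b) and (c). Fix $c\in c_{00}(\wh N)$.

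Assume first that $p<\infty$ and put $q=p/r$. Let $\xi=\|\one_{\zeta_t}c\|_r^r$ and $\xi'=\|\one_{\zeta_{t'}}c\|_r^r$ be taken independent. By \eqref{eq:finite},
\[\nu_t(c)^p=\E\xi^q,\qquad\nu_{t'}(c)^p=\E(\xi')^q,\qquad\nu_{t*t'}(c)^p=\E(\xi+\xi')^q.\]
The norms $\|\cdot\|_r$ and $\|\cdot\|_p$ are $2$-equivalent on $\R^2$, which gives (a). For every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:elem}
a^q\le(a+b)^q\le(1+\delta)a^q+C_\delta b^q,\qquad a,b\ge0.
\end{equation}
Consequently, $|(a+b)^q-a^q-b^q|\le\delta a^q+(C_\delta+1)\one_{\{a>0\}}b^q$. In (b) the event $\xi>0$ has probability at most $\eta$. So, by independence,
\[
|\nu_{t*t'}(c)^p-\nu_t(c)^p-\nu_{t'}(c)^p|\le\delta\nu_t(c)^p+(C_\delta+1)\eta\,\nu_{t'}(c)^p.
\]
In (c), put $f_{ij}=\nu_{t_i*t'_j}(c)^p$, $f=\nu_{t_1}(c)^p$ and $f'=\nu_{t_1'}(c)^p$. Then
\[
\nu_{t*t'}(c)^p=(1-\lambda)(1-\lambda')f_{00}+\lambda(1-\lambda')f_{10}+(1-\lambda)\lambda'f_{01}+\lambda\lambda'f_{11}.
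\]
Since $\nu_{t'_0}(c)^p\le f_{00}$, inequality \eqref{eq:elem} gives $f\le f_{10}\le(1+\delta)f+C_\delta f_{00}$. Similarly, $f'\le f_{01}\le(1+\delta)f'+C_\delta f_{00}$. Also $f_{11}\le2^q(f+f')$. For $h=f_{00}+\lambda f+\lambda'f'$ we thus obtain
\[
(1-\eta)^2h\le\nu_{t*t'}(c)^p\le(1+\delta+2C_\delta\eta+2^q\eta)h.
\]
Now (b) and (c) follow by choosing first $\delta$ and then $\eta$ small enough.

Assume that $p=\infty$ and put $\ell_t=\E\|\one_{\zeta_t}c\|_1$, so that
\[\nu_{t*t'}(c)=\max\{\nu_t(c),\nu_{t'}(c),\ell_t+\ell_{t'}\}.\]
Part (a) follows from \eqref{eq:infinite}. In (b) we have $\ell_t\le\eta\max_{z\in\supp t}|c(z)|\le\eta\nu_t(c)$, and the same for $t'$. Hence $\nu_{t*t'}(c)=\max\{\nu_t(c),\nu_{t'}(c)\}$ if $\eta\le1/2$. In (c), put $h=\max\{\nu_{t_0*t_0'}(c),\nu_{t_1}(c),\nu_{t_1'}(c)\}$. Then $h=\max\{\nu_t(c),\nu_{t'}(c),\ell_{t_0}+\ell_{t_0'}\}$. Moreover, $|\ell_t-\ell_{t_0}|=\lambda|\ell_{t_1}-\ell_{t_0}|\le\eta h$, and the same for $t'$. Hence $|\nu_{t*t'}(c)-h|\le2\eta h$.
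\end{proof}

We come to the key step.

\begin{lemma}\label{lem:key}
Let $H\subseteq S$ be large. For all $d\in\N_0$, $\varepsilon\in(0,1]$, $\beta\in\N^\N$ and $n\in\N$ there is a test $t$ of depth $d$ with $\supp t\subseteq H\setminus S_n$ such that for every $\gamma=(N,M)\in\Gamma$
\begin{enumerate}[(1)]
\item $\rho_\gamma(t)\le8+\varepsilon$;
\item if $N$ is $\beta$-thin, then $\rho_\gamma(t)\le1+\varepsilon$ and $\E|\zeta_t\cap\wh N|\le\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call such a test $(d,\varepsilon,\beta,n)$-\emph{good}. This property is preserved by mixtures, by (R1), and it becomes stronger when $\beta$ or $n$ increases. We use induction on $d$.

For $d=0$, take $L\ge1/\varepsilon$. As $H$ is large, there are $a_1<_\beta\dots<_\beta a_L$ and points $z_j\in(H\setminus S_n)\cap(\{a_j\}\times\N)$. Let $t=\sum_j\frac1Lz_j$. Then $\rho_\gamma(t)=1$ for all $\gamma$. A $\beta$-thin set contains at most one $a_j$, so $t$ is good.

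Suppose that the statement holds for $d$, and let $\varepsilon,\beta,n$ be given. Choose $\eta\le\varepsilon/10$ for which Lemma~\ref{lem:join} holds with $\varepsilon/10$ in place of $\varepsilon$. For a test $t$ put
\[
O_t=\{\gamma\in\Gamma:\rho_\gamma(t)>2\}.
\]
If $\supp t\subseteq S_m$, then $\rho_{(N,M)}(t)$ depends only on $\wh N\cap S_m$ and $M\cap[1,m]$. So $O_t$ is clopen.

\begin{claim*}
For every $m\in\N$ there is a mixture $\sum_i\lambda_it^i$ of $(d,\eta,\beta,m)$-good tests $t^i$ such that $\sum_i\lambda_i\one_{O_{t^i}}<\eta$ everywhere on $\Gamma$.
\end{claim*}
\begin{proof}[Proof of the claim]
Suppose not. Then the convex hull of the functions $\one_{O_t}$, where $t$ is $(d,\eta,\beta,m)$-good, is disjoint from the open convex set $\{f\in C(\Gamma):\max f<\eta\}$. Here we use that rational convex combinations are dense in the convex hull. A functional separating these two sets is positive. So there is a Borel probability measure $\pi$ on $\Gamma$ with $\pi(O_t)\ge\eta$ for every $(d,\eta,\beta,m)$-good $t$.

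Choose $m'\ge m$ and $\beta'\ge\beta$ such that
\begin{gather*}
\pi\{(N,M):M\text{ is finite and }M\not\subseteq[1,m']\}<\eta/2,\\
\pi\{(N,M):M\text{ is infinite and }m_k>\beta'(k)\}<2^{-k-1}\eta,\qquad k\in\N,
\end{gather*}
where $m_k$ is the $k$-th element of $M$. By the inductive hypothesis there is a $(d,\eta,\beta',m')$-good test $t$. Let $\gamma=(N,M)$ lie in none of the displayed sets. If $M$ is finite, then $\supp t$ is contained in one member of $\mathcal D(M)$, so $\rho_\gamma(t)=1$. If $M$ is infinite, then $N$ is $\beta'$-thin, so $\rho_\gamma(t)\le1+\eta\le2$. Thus $\pi(O_t)<\eta$. This is a contradiction, because $t$ is also $(d,\eta,\beta,m)$-good.
\end{proof}

Let $t$ be the mixture given by the claim for $m=n$. Let $t'$ be the mixture given by the claim for some $m\ge n$ with $\supp t\subseteq S_m$. Both are $(d,\eta,\beta,n)$-good, and $t*t'$ is a test of depth $d+1$ supported in $H\setminus S_n$. We check (1) and (2) for it. Fix $\gamma=(N,M)\in\Gamma$.

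If $N$ is $\beta$-thin, then $\E|\zeta_{t*t'}\cap\wh N|\le2\eta\le\varepsilon$, and Lemma~\ref{lem:join}(b) gives $\rho_\gamma(t*t')\le(1+\varepsilon/10)(1+\eta)\le1+\varepsilon$. This is (2).

For (1), group the components $t^i$ of $t$ according to whether $\gamma\in O_{t^i}$. By (R1), this represents $t$ as $(1-\lambda)t_0+\lambda t_1$, where
\[
0<\lambda\le\eta,\qquad\rho_\gamma(t_0)\le2,\qquad\rho_\gamma(t_1)\le8+\eta.
\]
(If $\gamma$ lies in no $O_{t^i}$, take $t_0=t_1=t$.) Represent $t'$ in the same way. By Lemma~\ref{lem:join}(a), $\rho_\gamma(t_0*t_0')\le8$. By Lemma~\ref{lem:join}(c), $\rho_\gamma(t*t')\le(1+\varepsilon/10)(8+\eta)\le8+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norms}]
Let $t$ be a test such that $\rho_\gamma(t)\le9$ for all $\gamma\in\Gamma$. Put $F=\supp t$ and
\[
\tilde\nu_t(c)=\Big\|\Big(\nu_t\Big(\sum_{z\in F}\frac{c(z)}{\nu_t(e_z)}e_z\Big),\ \|\one_{S\setminus F}c\|_p\Big)\Big\|_p .
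\]
Let $\NN$ consist of all these norms. Property \ref{it:form} is clear. Rescaling the coordinates does not change $\rho_\gamma$, so (R1) gives $\rho_\gamma(\nu)\le9$ for all $\nu\in\NN$ and $\gamma\in\Gamma$.

A thin set $N$ is $\beta$-thin for some strictly increasing $\beta$. If $M$ is the range of $\beta$, then $(N,M)\in\Gamma$ and the members of $\mathcal D(M)$ are finite. Their intersections with $\wh N$ satisfy \ref{it:thin}.

Let $H$ be large and $d\in\N$. By Lemma~\ref{lem:key}, there is a test $t$ of depth $d$, supported in $H$, with $\tilde\nu_t\in\NN$. Define $c\in c_{00}(H)$ by $c(z)=\nu_t(e_z)$, so that $\tilde\nu_t(c)=\nu_t(\one_{\supp t})$. If $p<\infty$, then \eqref{eq:finite} gives $\tilde\nu_t(c)=2^{d/r}$ and $\|c\|_p=(\E|\zeta_t|)^{1/p}=2^{d/p}$. If $p=\infty$, then \eqref{eq:infinite} gives $\tilde\nu_t(c)\ge2^d$ and $\|c\|_\infty=1$. Since $p\ne r$ and $d$ is arbitrary, \ref{it:thick} follows.
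\end{proof}

\section{A sequence of mutually orthogonal spaces}\label{sec:orth}

Here we define subspaces $E_\alpha$ of $\X_{p,r}$, indexed by $\alpha\subseteq\N$, together with a trace on their operators. The outcome is Proposition~\ref{prop:orth}.

\subsection{The spaces $E_\alpha$ and their traces}

Put $I_n=\{0,1\}^n$, $I=\bigcup_{n\in\N}I_n$ and $\Theta=(\{0,1\}\times\{-1,1\})\cup\{*\}$. The set $\Theta$ has five elements. To each $(n,\sigma)\in\N\times\Theta$ assign a residue class $C_{n,\sigma}\subseteq\N$ modulo $15$, so that different pairs $(n\bmod3,\sigma)$ get different classes.

We partition $I_n$ into \emph{$(n,\sigma)$-blocks}. If $p<r$, two strings are in the same block when they agree at all positions in $C_{n,\sigma}$. If $p>r$, they are in the same block when they agree at all positions outside $C_{n,\sigma}$. Let $G_{n,\sigma}$ be $\R^{I_n}$ with the norm $\|(\|\one_bg\|_r)_b\|_p$, where $b$ runs over the $(n,\sigma)$-blocks. Let $G$ be the $p$-sum of all the spaces $G_{n,\sigma}$.

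For $\alpha\subseteq\N$ define linear maps $L^\alpha_{n,\sigma}:c_{00}(I)\to G_{n,\sigma}$ by
\[
(L^\alpha_{n,(j,\theta)}x)(i)=x(i)+\theta x(i^\frown j),\qquad(L^\alpha_{n,*}x)(i)=\one_\alpha(n)\,x(i),\qquad i\in I_n.
\]
Let $E_\alpha$ be the completion of $c_{00}(I)$ under the norm $\|x\|_\alpha=\|(L^\alpha_{n,\sigma}x)_{n,\sigma}\|_G$. For $i\in I_n$ we have
\begin{equation}\label{eq:coord}
x(i)=\tfrac12\big((L^\alpha_{n,(0,1)}x)(i)+(L^\alpha_{n,(0,-1)}x)(i)\big).
\end{equation}
Thus $x\mapsto x(i)$ extends to a functional on $E_\alpha$ of norm at most one. For an operator $R:E_\alpha\to E_{\alpha'}$ put
\[
\tau_n(R)=2^{-n}\sum_{i\in I_n}(Re_i)(i).
\]

\begin{lemma}\label{lem:trace}
Put $\kappa=|1/p-1/r|$ and $\delta_n=30\cdot2^{-\kappa\lfloor(n-1)/15\rfloor}$. For every operator $R:E_\alpha\to E_{\alpha'}$ we have
\begin{enumerate}[(a)]
\item $|\tau_n(R)-\tau_{n+1}(R)|\le\delta_n\|R\|$ for all $n\in\N$;
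\item $|\tau_n(R)|\le\delta_n\|R\|$ for all $n\in\alpha'\setminus\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $n$ and $\sigma\in\Theta$, where $\sigma=*$ is allowed only if $n\in\alpha'\setminus\alpha$. For $i\in I_n$ put $y_i=e_i-\theta e_{i^\frown j}$ if $\sigma=(j,\theta)$, and $y_i=e_i$ if $\sigma=*$. In both cases $L^\alpha_{n,\sigma}y_i=0$. Define $y_i^*\in E_{\alpha'}^*$ by $y_i^*(x)=(L^{\alpha'}_{n,\sigma}x)(i)$.

Put $C=C_{n,\sigma}\cap[1,n-1]$ and $m=2^{|C|}\ge2^{\lfloor(n-1)/15\rfloor}$. Agreement outside $C$ partitions $I_n$ into classes of size $m$. Let $\Lambda$ be one of them. For signs $(\varepsilon_i)_{i\in\Lambda}$ put $y=\sum_{i\in\Lambda}\varepsilon_iy_i$ and $y^*=\sum_{i\in\Lambda}\varepsilon_iy_i^*$.

If $p<r$, the elements of $\Lambda$ lie in distinct $(n,\sigma)$-blocks. If $p>r$, they lie in a single one. By H\"older's inequality,
\[\|y^*\|\le m^{1-1/\min\{p,r\}}.\]
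The vector $L^\alpha_{n',\sigma'}y$ can be non-zero only if $|n'-n|\le1$ and $(n',\sigma')\ne(n,\sigma)$, and then $C\cap C_{n',\sigma'}=\emptyset$. Its entries have modulus at most $2$, and it is supported on at most $m$ strings which agree outside $C$. These strings lie in a single $(n',\sigma')$-block if $p<r$, and in distinct ones if $p>r$. There are fewer than $15$ such pairs $(n',\sigma')$, so
\[\|y\|_\alpha\le30\,m^{1/\max\{p,r\}}.\]
Hence $|y^*(Ry)|\le30\,m^{1-\kappa}\|R\|$. Averaging over the signs and then over $\Lambda$, we get
\begin{equation}\label{eq:avg}
\Big|2^{-n}\sum_{i\in I_n}y_i^*(Ry_i)\Big|\le\delta_n\|R\|.
\end{equation}
For $\sigma=*$ this is (b). For $\sigma=(j,\theta)$, the average of $y_i^*(Ry_i)$ over $\theta=\pm1$ equals $(Re_i)(i)-(Re_{i^\frown j})(i^\frown j)$. So averaging \eqref{eq:avg} over $\theta$ and $j$ gives (a).
\end{proof}

The series $\sum\delta_n$ converges. Put $\Delta_n=\sum_{k\ge n}\delta_k$. The limit $\tau(R)=\lim_n\tau_n(R)$ exists, is linear in $R$, and satisfies
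\begin{equation}\label{eq:tail}
|\tau(R)-\tau_n(R)|\le\Delta_n\|R\|.
\end{equation}
Clearly $\tau(\mathrm{Id}_{E_\alpha})=1$. By \eqref{eq:tail}, $\tau(R_k)\to\tau(R)$ whenever a bounded sequence of operators $R_k$ converges pointwise to $R$. By Lemma~\ref{lem:trace}(b), if $\alpha'\setminus\alpha$ is infinite, then $\tau(R)=0$ for every $R:E_\alpha\to E_{\alpha'}$.

\subsection{Choice of the parameters}

We say that $E_\alpha$ is \emph{orthogonal} to a Banach space $Y$ if $\tau(VU)=0$ for all operators $U:E_\alpha\to Y$ and $V:Y\to E_\alpha$.

\begin{proposition}\label{prop:orth}
There are sets $\alpha_z\subseteq\N$, $z\in S$, such that $E_{\alpha_z}$ is orthogonal to $E_{\alpha_{z'}}$ whenever $z\ne z'$.
\end{proposition}

The following lemma adapts the argument of \cite{JS}.

\begin{lemma}\label{lem:JS}
If $Y$ is separable, then $E_\alpha$ is orthogonal to $Y$ for all but countably many $\alpha$.
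\end{lemma}
\begin{proof}
Otherwise there are $K\geq 1$, an uncountable set $\mathcal A\subseteq2^\N$ and operators $U_\alpha:E_\alpha\to Y$, $V_\alpha:Y\to E_\alpha$ of norm at most $K$ with $\tau(V_\alpha U_\alpha)=1$ for $\alpha\in\mathcal A$. Fix $n$ with $\Delta_nK^2\le1/4$. Since $Y^{I_n}$ is separable, we may assume that $\|U_\alpha e_i-U_{\alpha'}e_i\|\le1/(4K)$ for all $\alpha,\alpha'\in\mathcal A$ and $i\in I_n$. Then $|\tau_n(V_{\alpha'}U_\alpha)-\tau_n(V_{\alpha'}U_{\alpha'})|\le1/4$. Using \eqref{eq:tail} twice, we get $\tau(V_{\alpha'}U_\alpha)\ge1/4$. Therefore $\alpha'\setminus\alpha$ is finite for all $\alpha,\alpha'\in\mathcal A$, which is impossible as $\mathcal A$ is uncountable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orth}]
Let $\mathcal R$ be the set of all $(\alpha,\alpha')$ such that $E_\alpha$ is not orthogonal to $E_{\alpha'}$. We check that $\mathcal R$ is analytic. Identify $E_\alpha$ with the closed span in $G$ of the vectors $e_i^\alpha=(L^\alpha_{n,\sigma}e_i)_{n,\sigma}$, which depend continuously on $\alpha$. By \eqref{eq:coord}, the coordinate functionals are restrictions of fixed elements of $G^*$.

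Consider $(u_i),(v_i)\in G^I$. The requirement that $e_i^\alpha\mapsto u_i$ and $e_i^{\alpha'}\mapsto v_i$ define bounded operators $U:E_\alpha\to E_{\alpha'}$ and $V:E_{\alpha'}\to E_\alpha$ can be tested on rational linear combinations. So it is a Borel condition on $(\alpha,\alpha',(u_i),(v_i))$. On this Borel set we have $Vu_i=\lim_k\sum_ja^k(j)v_j$, where $a^k$ is the first rational element of $c_{00}(I)$, in a fixed enumeration, with $\|u_i-\sum_ja^k(j)e_j^{\alpha'}\|<1/k$. Hence $\tau(VU)$ is a Borel function, and $\mathcal R$ is the projection of a Borel set.

Thus $\mathcal R$ has the Baire property. By Lemma~\ref{lem:JS} and the Kuratowski--Ulam theorem, it is meager. It follows that comeager many $(\alpha_z)_z\in(2^\N)^S$ satisfy $(\alpha_z,\alpha_{z'})\notin\mathcal R$ for all $z\ne z'$.
\end{proof}

\section{The reduction}\label{sec:red}

We now assign to every $A\subseteq\Omega$ a subspace $Y_A$ of $\X_{p,r}$. Theorem~\ref{thm:main} describes how these spaces compare, and the results from the introduction follow from it.

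\subsection{The spaces $Y_A$}

Fix $\NN$ as in Proposition~\ref{prop:norms} and $(\alpha_z)_{z\in S}$ as in Proposition~\ref{prop:orth}. Choose a sequence $(\nu_n)_{n\in\N}$ in $\NN$ such that every $\nu\in\NN$ satisfies $\nu=\nu_{n-1}=\nu_n$ for infinitely many $n$.

We write elements of $c_{00}(S\times I)$ as $x=(x_z)_{z\in S}$ with $x_z\in c_{00}(I)$. For $(n,\sigma)\in\N\times\Theta$ and an $(n,\sigma)$-block $b$, define $c_{n,\sigma,b}(x)\in c_{00}(S)$ by
\[
c_{n,\sigma,b}(x)(z)=\|\one_bL^{\alpha_z}_{n,\sigma}x_z\|_r .
\]
Let $W$ be the completion of $c_{00}(S\times I)$ under the norm
\[
\|x\|=\big\|\big(\nu_n(c_{n,\sigma,b}(x))\big)_{n,\sigma,b}\big\|_p .
\]
For $H\subseteq S$ let $W_H$ be the closure of $c_{00}(H\times I)$ in $W$. As the $\nu_n$ are lattice norms, the coordinate projection $P_H$ onto $W_H$ has norm at most one. As $\nu_n(e_z)=1$, the space $W_{\{z\}}$ is canonically isometric to $E_{\alpha_z}$, and we identify the two.

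\begin{lemma}\label{lem:W}
\begin{enumerate}[(a)]
\item $W$ embeds isometrically into $\X_{p,r}$.
\item If $N$ is thin, then $W_{\wh N}$ is isomorphic to a $p$-sum of spaces $W_{D_k}$, $k\in\N$, with each $D_k$ finite.
\item Let $\nu=\nu_{n-1}=\nu_n$, let $i\in I_n$, and let $F\subseteq S$ be finite. Define $J_i:\R^F\to W$ and $\Pi_i:W\to\R^F$ by
\[J_ic=\sum_{z\in F}c(z)e_{(z,i)},\qquad(\Pi_ix)(z)=x_z(i).\]
Then $\|J_ic\|\le7\nu(c)$ and $\|\Pi_ix\|_\infty\le\nu(\Pi_ix)\le\|x\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write each $\nu_n$ as in Proposition~\ref{prop:norms}\ref{it:form}, with weights $w_{n,j}$. Then $\|x\|$ is the $\ell_p$-norm, over all $(n,\sigma,b,j)$, of the $\ell_r$-norms of the finite families
\[
\big(w_{n,j}(z)\,(L^{\alpha_z}_{n,\sigma}x_z)(i)\big)_{z\in\supp w_{n,j},\ i\in b}.
\]
These families depend linearly on $x$. For $x\in c_{00}(S\times I)$ only finitely many of them are non-zero.

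(b) Take the sets $D_k$ from Proposition~\ref{prop:norms}\ref{it:thin}. Since $c_{n,\sigma,b}(P_Dx)=\one_Dc_{n,\sigma,b}(x)$ for every $D\subseteq S$, the norm of $W$ is $9$-equivalent to $\|(\|P_{D_k}x\|)_k\|_p$ on $c_{00}(\wh N\times I)$.

(c) At most seven of the vectors $c_{n',\sigma,b}(J_ic)$ are non-zero, five with $n'=n$ and two with $n'=n-1$. Each of them is pointwise at most $|c|$. This gives the first estimate. By \eqref{eq:coord},
\[|\Pi_ix|\le\tfrac12\big(c_{n,(0,1),b}(x)+c_{n,(0,-1),b'}(x)\big),\qquad x\in c_{00}(S\times I),\]
where $b$ and $b'$ are the respective blocks containing $i$. This gives $\nu(\Pi_ix)\le\|x\|$. Finally, $\|\cdot\|_\infty\le\nu$ because $\nu(e_z)=1$ for all $z$.
\end{proof}

Let $(F_k)_{k\in\N}$ be a list of the finite subsets of $S$ in which each of them appears infinitely often. Put
\[
Z=\Big(\bigoplus_{k\in\N}W_{F_k}\Big)_p,\qquad Y_A=W_{\wh A}\oplus_pZ\quad\text{for }A\subseteq\Omega.
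\]
Each $Y_A$ is a $1$-complemented subspace of $Y_\Omega$, and $Y_\Omega$ embeds isometrically into $\X_{p,r}$ by Lemma~\ref{lem:W}(a).

\begin{theorem}\label{thm:main}
Let $A,B\subseteq\Omega$.
\begin{enumerate}[(a)]
\item If $A\setminus B$ is thin, then $Y_A\simeq Y_{A\cap B}$. In particular, $Y_A\cemb Y_B$.
\item If $A\setminus B$ is thick, then $Y_A$ is not isomorphic to a complemented subspace of $Y_B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $N=A\setminus B$.

(a) By Lemma~\ref{lem:W}(b) and a permutation of the summands, $W_{\wh N}\oplus Z\simeq Z$. Hence $Y_A\simeq W_{\wh{A\cap B}}\oplus W_{\wh N}\oplus Z\simeq Y_{A\cap B}$.

(b) Suppose that $Y_A\cemb Y_B$. Then there are operators $U:W_{\wh N}\to Y_B$ and $V:Y_B\to W_{\wh N}$ with $VU=\mathrm{Id}$. For $K\subseteq\N$ let $Q_K$ be the projection of $Y_B$ onto the summands of $Z$ with indices in $K$. For $z\in\wh N$ and an operator $Q$ on $Y_B$, consider the operator
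\[
R_z(Q)=P_{\{z\}}VQU|_{W_{\{z\}}}
\]
on $W_{\{z\}}=E_{\alpha_z}$.

\begin{claim*}
There are a large set $H\subseteq\wh N$ and pairwise disjoint finite sets $K_z\subseteq\N$, $z\in H$, such that $\tau(R_z(Q_{K_z}))>1/2$ for every $z\in H$.
\end{claim*}
\begin{proof}[Proof of the claim]
Fix $z\in\wh N$. Let $Q^m$ be the projection of $Y_B$ onto the sum of $W_{\wh B\cap S_m}$ and the first $m$ summands of $Z$. These projections have norm at most one and converge pointwise to the identity. Hence $\tau(R_z(Q^m))\to\tau(\mathrm{Id})=1$.

Put $K^m=\{k\le m:z\in F_k\}$. Since $z\notin\wh B$, the operator $Q^m-Q_{K^m}$ is a finite sum of projections onto copies of spaces $E_{\alpha_{z'}}$ with $z'\ne z$. By orthogonality, $\tau(R_z(Q^m))=\tau(R_z(Q_{K^m}))$. So there is a finite set $K_z\subseteq\{k:z\in F_k\}$ with $\tau(R_z(Q_{K_z}))>1/2$.

If $K_z\cap K_{z'}\ne\emptyset$, then $z'$ belongs to the finite set $\bigcup_{k\in K_z}F_k$. Let $(a_l)_{l\in\N}$ list the elements of $N$, each infinitely often. We can therefore choose recursively distinct points $z_l\in\{a_l\}\times\N$ with pairwise disjoint sets $K_{z_l}$. The set $H=\{z_l:l\in\N\}$ is large because $N$ is thick.
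\end{proof}

Let $\nu\in\NN$ and a finite set $F\subseteq H$ be arbitrary. Choose $n$ such that $\nu=\nu_{n-1}=\nu_n$ and
\[
d(z):=\tau_n(R_z(Q_{K_z}))>1/2\qquad\text{for all }z\in F.
\]
For $i\in I_n$ define linear maps $T_i,T_i':\R^F\to\R^F$ by
\[
(T_ic)(z)=(\Pi_iVQ_{K_z}UJ_ic)(z),\qquad T_i'c=\Pi_iV\sum_{z\in F}c(z)\,Q_{K_z}UJ_ie_z .
\]
Put $C=7\|U\|\|V\|$. Since $Z$ is a $p$-sum and the sets $K_z$ are disjoint, Lemma~\ref{lem:W}(c) gives
\begin{align*}
\|T_ic\|_p&\le\|V\|\,\big\|(\|Q_{K_z}UJ_ic\|)_{z\in F}\big\|_p\le\|V\|\,\|UJ_ic\|\le C\nu(c),\\
\nu(T_i'c)&\le\|V\|\,\big\|(|c(z)|\,\|Q_{K_z}UJ_ie_z\|)_{z\in F}\big\|_p\le C\|c\|_p .
\end{align*}
The diagonal part of a matrix is the average of its conjugates by changes of signs, and changes of signs are isometries for both $\nu$ and $\|\cdot\|_p$. So the diagonal parts of $T_i$ and $T_i'$ satisfy the same estimates. Both have the entries $(VQ_{K_z}Ue_{(z,i)})_z(i)$, $z\in F$, whose average over $i\in I_n$ is $d(z)$. Hence $\|dc\|_p\le C\nu(c)$ and $\nu(dc)\le C\|c\|_p$ for all $c\in\R^F$.

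As $d>1/2$, the norms $\nu$ and $\|\cdot\|_p$ are $2C$-equivalent on $\R^F$. The constant does not depend on $\nu$ or $F$, which contradicts Proposition~\ref{prop:norms}\ref{it:thick}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\iota:Y_\Omega\to X$ be an isomorphic embedding and let $x\mapsto A_x$ be given by Lemma~\ref{lem:LR}. Put $\Phi(x)=\iota(Y_{A_x})$. Theorem~\ref{thm:main} gives (i). If $x\preceq y$ and $y\preceq x$, then $Y_{A_x}\simeq Y_{A_x\cap A_y}\simeq Y_{A_y}$ by Theorem~\ref{thm:main}(a). The converse implication in (ii) follows from (i).

Let $(f_l)_{l\in\N}$ enumerate the images under $\iota$ of the canonical vectors of $W$ and of all summands of $Z$. This sequence is linearly independent. The space $\Phi(x)$ is the closed span of $\{f_l:l\in L_x\}$, where $L_x\subseteq\N$ is infinite and depends continuously on $x$. So $\{x:\Phi(x)\cap O\ne\emptyset\}$ is open for every open $O\subseteq X$, and $\Phi$ is Borel. The $k$-th element $l_k(x)$ of $L_x$ is a locally constant function of $x$. Thus
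\[
\mu_x\Big(\sum_ka_ke_k\Big)=\Big\|\sum_ka_kf_{l_k(x)}\Big\|
\]
defines a continuous mapping $x\mapsto\mu_x\in\B$, and $\mu_x$ codes a space isometric to $\Phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every analytic equivalence relation is Borel reducible to one on $2^\N$. So, by Theorem~\ref{thm:B}(ii), isomorphism on $SB(X)$ is complete for every $X$ as in Theorem~\ref{thm:B}. The space $c_0$ contains a copy of $\X_{\infty,1}$, and $\ell_p$ contains a copy of $\X_{p,2}$ by Dvoretzky's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) By the Kadec--Pe\l czy\'nski theorem \cite{KP}, either $X\simeq\ell_2$ or $X$ contains a copy of $\ell_p$.

(ii) By the Maurey--Pisier theorem \cite{MP}, $X$ contains the spaces $\ell_r^n$ uniformly for some $r\in[1,\infty]\setminus\{2\}$. If this holds for $r=\infty$, then it holds for $r=1$. So $\ell_2(X)$ contains a copy of $\X_{2,r}$ with a finite $r\ne2$.

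(iii) By a theorem of Heinrich and Mankiewicz \cite{HM}, if two separable reflexive spaces are Lipschitz isomorphic, then each is isomorphic to a complemented subspace of the other. So, by Theorem~\ref{thm:B}, $\Phi(x)$ and $\Phi(y)$ are Lipschitz isomorphic exactly when they are isomorphic.

(iv) Let $P\subseteq2^\N$ be a complete analytic set and fix $x_0\in P$. Apply Theorem~\ref{thm:B} to the relation ``$x=y$ or $x,y\in P$''. Then $\Phi(x)\simeq\Phi(x_0)$ if and only if $x\in P$.
\end{proof}

The trace $\tau$ vanishes on operators of finite rank, so the spaces $Y_A$ fail the bounded approximation property. Our method therefore says nothing about the following.

\begin{question}
Let $1<p<\infty$, $p\ne2$. Is isomorphism between those subspaces of $\ell_p$ which have a Schauder basis the restriction of a Borel relation?
\end{question}

The absorbing space $Z$ needs infinitely many interchangeable copies of each summand. This is what prevents us from treating all the spaces covered by \cite{CC}.

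\begin{question}
Is isomorphism on $SB(X)$ a complete analytic equivalence relation for every separable $X$ which is not near Hilbert? What if $X$ is Tsirelson's space?
\end{question}

\end{document}
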